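# A short proof of the variational principle for geodesic flows in negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulin, Pollicott and Schapira proved that, on a possibly noncompact negatively curved orbifold, the pressure of a Hölder potential equals its critical exponent, and that the only possible equilibrium state is the normalised Gibbs measure. We give a short proof of the full theorem, allowing torsion and unbounded potentials. One application of Jensen's inequality to a first return map gives both the upper bound on the pressure and the absolute continuity needed for uniqueness. The proof uses no partition subordinate to the unstable foliation, no conditional measures on leaves, and no Hopf–Tsuji–Sullivan theorem.

## 1. Introduction

### The theorem

Let $X$ be a complete simply connected Riemannian manifold of dimension at least 2, with sectional curvature bounded below and at most $-1$. Write $\overline X=X\cup\partial X$. Let $\Gamma$ be a non-elementary discrete group of isometries, possibly with torsion, and let $\Lambda$ be its limit set. Let $p:T^1X\to Y=\Gamma\backslash T^1X$ be the projection, and let $\phi_t$ be the geodesic flow on either space. For $v\in T^1X$, write $v(t)$ for the foot point of $\phi_tv$, and $v_\pm$ for the endpoints of its geodesic.

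Let $F:T^1X\to\mathbb R$ be $\Gamma$-invariant and Hölder, meaning that $|F(v)-F(w)|\le C\,d(v,w)^\kappa$ whenever the Sasaki distance $d(v,w)$ is at most 1. The function $F$ may be unbounded above and below. Let $\Phi(x,y)$ be the integral of $F$ along the geodesic from $x$ to $y$. Fix $o\in X$ and put
$$|\gamma|=d(o,\gamma o),\qquad \Phi(\gamma)=\Phi(o,\gamma o),\qquad N_c(t)=\sum_{t-c<|\gamma|\le t}e^{\Phi(\gamma)}.$$
The *critical exponent* $\delta=\limsup_{t\to\infty}\frac1t\log N_c(t)$ does not depend on $c>0$. It is the abscissa of convergence of $\sum_\gamma e^{\Phi(\gamma)-s|\gamma|}$.

Let $\mathcal M_F$ be the set of flow-invariant probabilities on $Y$ for which $F^-=\max(-F,0)$ is integrable. For $m\in\mathcal M_F$ put
$$P(m)=h(m)+\int F\,dm,$$
where $h(m)$ is the entropy of $\phi_1$. An *equilibrium state* is a maximiser of $P$ on $\mathcal M_F$.

Suppose $\delta$ is finite. Subtracting a constant from $F$ subtracts it from $\delta$ and from every $P(m)$, and the Gibbs measures of $F$ are by definition those of $F-\delta$. So we define them when $\delta=0$. The function
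$$b_z(x,y)=\Phi(x,z)-\Phi(y,z)$$
extends continuously to $z\in\overline X$ (Lemma 1). A *Patterson density* is a family $(\mu_x)_{x\in X}$ of finite nonzero measures on $\partial X$ with
$$\gamma_*\mu_x=\mu_{\gamma x},\qquad d\mu_x(\xi)=e^{b_\xi(x,y)}\,d\mu_y(\xi).$$
We mark with a check the objects attached to $\check F(v)=F(-v)$. This potential has the same exponent, since $\check\Phi(\gamma)=\Phi(\gamma^{-1})$. Given Patterson densities for $F$ and $\check F$, define, in Hopf coordinates $(v_-,v_+,t)$ based at $o$,
$$d\widetilde m_F(v)=e^{\check b_{v_-}(v(0),o)+b_{v_+}(v(0),o)}\,d\check\mu_o(v_-)\,d\mu_o(v_+)\,dt. \tag{1}$$
The density is constant along orbits and the measure does not depend on $o$. Hence $\widetilde m_F$ is invariant under the flow and under $\Gamma$. The *Gibbs measure* $m_F$ is the invariant Radon measure on $Y$ defined by
$$\int_Y\sum_{\gamma\in\Gamma}f\circ\gamma\;dm_F=\int f\,d\widetilde m_F\qquad(f\ge0).$$

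Finally, let $W\subset Y$ be a relatively compact open set meeting the nonwandering set $p\{v:v_\pm\in\Lambda\}$. Let $\Pi_c(t)$ be the sum of $e^{\oint F}$ over the periodic orbits, not necessarily primitive, that meet $W$ and have length in $(t-c,t]$. Its exponential growth rate is the *Gurevich pressure*.

**Theorem** (Paulin–Pollicott–Schapira [PPS, Theorems 6.1 and 1.1]).

**(a)** $\sup_{m\in\mathcal M_F}P(m)=\delta$.

**(b)** Suppose $\delta<\infty$. Then Gibbs measures exist; let $m_F$ be any one of them. If $m_F$ is finite and $F^-\in L^1(m_F)$, then $m_F/\|m_F\|$ is the unique equilibrium state. Otherwise there is no equilibrium state.

**(c)** For all large $c$, both $\frac1t\log\Pi_c(t)$ and $\frac1t\log N_c(t)$ tend to $\delta$.

Parts (a) and (b) are the variational principle. Part (c) is a by-product of the proof. Parts (a) and (c) allow $\delta=+\infty$.

### Previous proofs

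Otal and Peigné [OP] proved the variational principle for $F=0$. They construct a measurable partition subordinate to the strong unstable foliation, prove that it carries all the entropy, and compare conditional measures on its atoms. The proof in [PPS] imports that partition. It also uses a disintegration of $m_F$, a weighted Hopf–Tsuji–Sullivan theorem, and Hopf's ratio ergodic theorem.

Ledrappier [L] refined the construction of the partition. Dilsavor and Thompson [DT] give a complete account of his version. They point out that it avoids the bound on the derivatives of the curvature needed in [OP]. They also extend the method to bounded potentials on a class of CAT($-1$) spaces, using relative entropy for uniqueness.

Climenhaga, Thompson and Wang [CTW] develop a different approach, through specification, which needs no pinching. Their existence and uniqueness theorem assumes strong positive recurrence and $\sup F<\infty$, so it does not give (b).

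Liu and Liu [LL] treat $F=0$ in nonpositive curvature. They code returns by deck transformations, and they exclude measures on the singular set by fixing a compact return set and increasing the sampling time. For measures on the regular set, which is everything in negative curvature, they use unstable partitions and conditional entropy.

### What is new

The contribution here is the proof. We show that returns to a fixed compact set under a large sampling time suffice for uniqueness itself, so that the unstable partition can be dropped altogether.

Induce $\phi_L$ on a compact set $K$. The mean return time is $1/m(K)$ steps, *independently of $L$*. Recording the length of an excursion therefore costs a bounded amount of entropy, however long the excursions are. This gives inequality (7) below, a noncompact form of Bowen's uniqueness argument [Bo] (see also [K]). The same return map computes the pressure of a finite Gibbs measure.

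A short form of Hopf's argument, using Fatou's lemma, replaces the Hopf–Tsuji–Sullivan theorem and the ratio ergodic theorem. We never need to know beforehand that $m_F$ is conservative or ergodic, or that Patterson densities are unique or nonatomic.

The lower bound on the pressure uses free semigroups, as in [BJ, OP, PPS]. A compactness argument replaces the case analysis of angles in [PPS]. We use no result of [PPS] or [OP], and no bound on the derivatives of the curvature. Our only inputs are the classical facts listed next.

## 2. Classical facts

Balls are closed, and $\partial X$ carries the angle metric at $o$. For the geometric facts see [Ba, BH].

**(G1)** The distance between two geodesics is a convex function of time. Two geodesic lines at bounded distance differ by a time shift. Projection onto a line is 1-Lipschitz.

**(G2)** Suppose that $v,w$ point towards $z\in\overline X$, that their foot points lie on one sphere or horosphere centred at $z$, and that $d(v(0),w(0))\le R$. Then $d(\phi_tv,\phi_tw)\le C_Re^{-t}$ for $0\le t\le d(v(0),z)$. (For foot points this is CAT($-1$) comparison. The curvature bounds transfer it to the Sasaki distance.)

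**(G3)** A geodesic missing $B(o,R)$ subtends at $o$ an angle at most $\theta(R)$, where $\theta(R)\to0$ as $R\to\infty$. Consequently, for disjoint compact sets $U^\pm\subset\overline X$, some ball meets every geodesic from $U^-$ to $U^+$.

**(G4)** The group $\Gamma$ contains loxodromic elements, fixes no point of $\partial X$, and acts minimally on $\Lambda$. The number of $\gamma$ with $\gamma o\in B(x,R)$ is bounded in terms of $R$ alone. If $\gamma_no\to\xi\in\partial X$ and $\gamma_n^{-1}o\to\eta$, then $\gamma_n\to\xi$ uniformly on compact subsets of $\overline X\setminus\{\eta\}$.

For the entropy facts see [A, D, PS]. All systems are invertible and act on standard probability spaces. We write $H(U)$ for the Shannon entropy of a random variable $U$ with countably many values.

**(E1)** Entropy is the integral of the entropies of the ergodic components. The entropy of $\phi_L$ is $Lh(m)$ for $L>0$. If the flow is ergodic, so is $\phi_L$ for all but countably many $L$.

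**(E2)** (Kac, Abramov.) Suppose $f$ preserves $m$ and $m(\bigcup_{n\in\mathbb Z}f^nK)=1$. Let $T=f^r$ be the first return map to $K$, with the normalised measure. Then, for $\psi\ge0$,
$$\mathbb E\sum_{i<r}\psi\circ f^i=\frac1{m(K)}\int\psi\,dm,\qquad h(T)=\frac{h(f)}{m(K)}.$$
If $f$ is ergodic, so is $T$.

**(E3)** (Kolmogorov, Sinai.) If $H(U)<\infty$, then $h(T)\ge\lim\frac1nH(U,\dots,U\circ T^{n-1})$. If moreover the functions $U\circ T^n$, $n\in\mathbb Z$, separate the points of a set of full measure, then $h(T)\le H(U)$.

**(E4)** The suspension flow over $T$ with a bounded roof $\tau\ge1$ has entropy $h(T)/\mathbb E\tau$. Finite-to-one factor maps preserve entropy.

**(E5)** (Jensen.) If $\psi(U)$ is integrable, then $H(U)+\mathbb E\psi(U)\le\log\sum_ue^{\psi(u)}$, where $u$ runs over the values of $U$.

## 3. Distortion and shadows

The three lemmas of this section are known. Lemmas 2 and 3 are due to Patterson [Pa] and Sullivan [S] for $F=0$, and to Mohsen [Mo] with a potential. We include the proofs.

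**Lemma 1.** *The function $z\mapsto b_z(x,y)$ extends continuously to $\overline X$, and $|b_z(x,y)|\le C_R$ for $x,y\in B(o,R)$. Moreover,*
$$|\Phi(x,y)-\Phi(\gamma)|\le C_R\qquad\text{for }x\in B(o,R),\ y\in B(\gamma o,R). \tag{2}$$

*Proof.* Let $x,y\in B(o,R)$. Since $\Phi$ is continuous, it suffices to consider $z\notin B(o,R+1)$. Let $v,w$ be the unit vectors at $x,y$ pointing towards $z$, and let $s=d(x,z)-d(y,z)$. Then $v,w,s$ extend continuously to $z\in\partial X$, and $|s|\le2R$. For $z\in X$,
$$b_z(x,y)=\int_0^sF(\phi_tv)\,dt+\int_0^{d(y,z)}\big(F(\phi_{t+s}v)-F(\phi_tw)\big)\,dt.$$
The last integrand is bounded in absolute value by $C_Re^{-\kappa t}$. For large $t$ this follows from (G2), and for bounded $t$ from the boundedness of $F$ on compact sets. This gives the bound on $b$, and dominated convergence gives the extension.

For (2), apply the bound to $F$ and $\check F$ in the identity
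$$\Phi(x,y)-\Phi(\gamma)=b_y(x,o)+\check b_{\gamma^{-1}o}(\gamma^{-1}y,o).\qquad\square$$

Applying (2) along the axis of a loxodromic element shows that $\delta>-\infty$.

**Until the end of Section 5 we assume $\delta<\infty$ and normalise $\delta=0$.**

**Lemma 2.** *Patterson densities exist.*

*Proof.* For $\varepsilon,N>0$ put $w(t)=\exp(\varepsilon\min(t,2N-t))$. The sum $\Sigma=\sum_\gamma w(|\gamma|)e^{\Phi(\gamma)}$ is finite. As $N\to\infty$ it increases to $\sum_\gamma e^{\Phi(\gamma)+\varepsilon|\gamma|}=\infty$. Choose $N$ with $\Sigma\ge1/\varepsilon$, and set
$$\mu_x^\varepsilon=\Sigma^{-1}\sum_\gamma w(d(x,\gamma o))\,e^{\Phi(x,\gamma o)}\,\mathrm{Dirac}_{\gamma o}.$$
This family is equivariant. Along a sequence $\varepsilon\to0$, the probabilities $\mu_o^\varepsilon$ converge on $\overline X$ to a probability $\mu_o$. The mass of each orbit point tends to 0, so $\mu_o$ is carried by $\partial X$.

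The density $d\mu_x^\varepsilon/d\mu_o^\varepsilon(z)$ equals $e^{b_z(x,o)}$ up to a factor between $e^{-\varepsilon d(o,x)}$ and $e^{\varepsilon d(o,x)}$. By Lemma 1, $\mu_x^\varepsilon$ therefore converges to the measure $d\mu_x(\xi)=e^{b_\xi(x,o)}d\mu_o(\xi)$. These limits form a Patterson density. $\square$

Fix any Patterson densities for $F$ and $\check F$, with Gibbs measure $m_F$. Write $\mu=\mu_o$ and $\check\mu=\check\mu_o$. If $B\subset\partial X$ is a $\Gamma$-invariant Borel set, then
$$\mu(B)>0\quad\Longrightarrow\quad\mu(B\setminus\{\xi\})>0\ \text{ for every }\xi\in\partial X. \tag{3}$$
Otherwise $\xi$ would be the only atom of $\mu$ in $B$, and $\Gamma$ would fix it by quasi-invariance. In particular $\mu$ is not concentrated at one point, and $m_F\neq0$.

The *shadow* $O_R(\gamma)$ is the set of $\xi\in\partial X$ such that the ray $[o,\xi)$ meets $B(\gamma o,R)$. For fixed $R$, its diameter tends to 0 as $|\gamma|\to\infty$, by (G3).

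**Lemma 3.** *For every large $R$ there is $C$ such that*
$$C^{-1}e^{\Phi(\gamma)}\le\mu(O_R(\gamma))\le Ce^{\Phi(\gamma)}\qquad\text{for all }\gamma\in\Gamma.$$
*In particular $\Phi$ is bounded above on $\Gamma$.*

*Proof.* Let $\xi\in O_R(\gamma)$ and pick $y\in[o,\xi)\cap B(\gamma o,R)$. Lemma 1 and $\Gamma$-invariance give
$$b_\xi(o,\gamma o)=\Phi(o,y)+b_\xi(y,\gamma o)=\Phi(\gamma)+O(1).$$
So $\mu(O_R(\gamma))$ is comparable to $e^{\Phi(\gamma)}\mu(\gamma^{-1}O_R(\gamma))$.

The complement of $\gamma^{-1}O_R(\gamma)$ consists of the endpoints of rays from $\gamma^{-1}o$ that miss $B(o,R)$. By (G3), its diameter is at most $2\theta(R)$. The support of $\mu$ contains two points, so for large $R$ the mass $\mu(\gamma^{-1}O_R(\gamma))$ has a positive lower bound independent of $\gamma$. It is also at most $\|\mu\|$. $\square$

## 4. The main inequality

Let $m\in\mathcal M_F$, and let $K\subset Y$ be compact with $m(K)>0$. Choose a bounded Borel set $A\subset T^1X$ that $p$ maps bijectively onto $K$. This is possible because a continuous surjection between compact metric spaces has a Borel section. Transport $m|_K/m(K)$ to a probability $\mathbb P$ on $A$, and let
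$$\nu=\text{the law of }v_+\text{ under }\mathbb P.$$
Fix $R$ so that the foot points of $A$ lie in $B(o,R)$ and Lemma 3 holds for the shadows $\mathcal O(\gamma):=O_{2R}(\gamma)$.

Let $L\ge1$ satisfy $m(\bigcup_{n\in\mathbb Z}\phi_{nL}K)=1$. In this section, constants $C$ may depend on the choices in the previous paragraph, but **not on $L$**, nor on the parameters $n,a,Z$ below.

For almost every $v\in A$, let $r(v)\ge1$ be the first return time of $pv$ to $K$ under $\phi_L$, and write
$$\phi_{Lr(v)}v=g(v)\,Tv,\qquad Tv\in A,\quad g(v)\in\Gamma.$$
The map $T$ is the first return map, transported to $A$. If torsion leaves several choices for $g(v)$, take the first in a fixed enumeration of $\Gamma$.

Define $g_n$ and $r_n$ for $n\in\mathbb Z$ by $g_0=\mathrm{id}$, $r_0=0$ and
$$g_{n+1}=g_n\cdot(g\circ T^n),\qquad r_{n+1}=r_n+r\circ T^n.$$
Then $\phi_{Lr_n}v=g_nT^nv$. For $n\ge1$, the triangle inequality, (G1) and (2) give, respectively,
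$$\big||g_n|-Lr_n\big|\le2R,\qquad v_+\in\mathcal O(g_n),\qquad\Big|\Phi(g_n)-\int_0^{Lr_n}F(\phi_tv)\,dt\Big|\le C. \tag{4}$$

Since $\Phi(g)$ is bounded above, $\int_0^{Lr}F^+(\phi_tv)\,dt\le C+\int_0^{Lr}F^-(\phi_tv)\,dt$. Kac's formula now shows that $F\in L^1(m)$. Hence $\Phi(g_n)$ is integrable, and (E1) and (E2) give
$$\mathbb Er=\frac1{m(K)},\qquad h(T)=\frac{L\,h(m)}{m(K)},\qquad\Big|\mathbb E\Phi(g_n)-\frac{nL}{m(K)}\int F\,dm\Big|\le C. \tag{5}$$

For a compact set $Z\subset\partial X$, let $Z_L$ be the union of the shadows $\mathcal O(\gamma)$ that meet $Z$ and have $|\gamma|\ge L-2R$.

**Lemma 4.** *For every $a\ge0$,*
$$H(g,r)+\mathbb E\Phi(g)+a\,\nu(Z)\le C+\log\big(1+e^a\mu(Z_L)\big). \tag{6}$$
*In particular $H(g,r)<\infty$.*

*Proof.* For $k\ge1$ let $\Gamma_k=\{\gamma:\big||\gamma|-kL\big|\le2R\}$. If $\gamma\in\Gamma_k$ and $\xi\in\mathcal O(\gamma)$, then $\gamma o$ is within $6R$ of the point of $[o,\xi)$ at distance $kL$ from $o$. By (G4), the shadows of the elements of $\Gamma_k$ therefore overlap with multiplicity bounded independently of $k$ and $L$.

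Put $\chi(\gamma)=1$ if $\mathcal O(\gamma)$ meets $Z$, and $\chi(\gamma)=0$ otherwise. Lemma 3 gives
$$\sum_{\gamma\in\Gamma_k}e^{\Phi(\gamma)+a\chi(\gamma)}\le C\big(1+e^a\mu(Z_L)\big).$$
By (4), $g\in\Gamma_r$. Apply (E5) to $U=(g,r)$ and $\psi(\gamma,k)=\Phi(\gamma)+a\chi(\gamma)-k$. Since $\sum_{k\ge1}e^{-k}<1$, we get
$$H(g,r)+\mathbb E\Phi(g)+a\,\mathbb E\chi(g)-\mathbb Er\le C+\log\big(1+e^a\mu(Z_L)\big).$$
Finally, $\mathbb E\chi(g)\ge\nu(Z)$ because $v_+\in\mathcal O(g)$, and $\mathbb Er=1/m(K)$ does not depend on $L$. $\square$

The itinerary of $(g,r)$ determines a geodesic line. To locate a point on that line we add a label of bounded entropy, an elementary relative of Mañé's partition [Ma].

**Lemma 5.** *If $\phi_L$ is ergodic for $m$, then $h(T)\le H(g,r)+3$.*

*Proof.* Every flow orbit in $Y$ is uncountable, so $m$ has no atoms. We can therefore choose disjoint Borel sets $A_1,A_2,\ldots\subset A$ with $0<\mathbb P(A_j)\le2^{-j}$ and $\operatorname{diam}A_j\le1/j$. Put $q=j$ on $A_j$ and $q=0$ elsewhere. By (E5),
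$$H(q)\le\mathbb Eq+\log\sum_{j\ge0}e^{-j}<3.$$

As $T$ is ergodic, almost every orbit visits every $A_j$. Let $v,w$ be two points with this property and with the same two-sided itinerary for $(g,r,q)$. They have the same $g_n$ and $r_n$, so
$$d\big(v(Lr_n),w(Lr_n)\big)\le2R\qquad\text{for all }n\in\mathbb Z.$$
By (G1), $w=\phi_sv$ for some $s$. Hence $T^nw=\phi_sT^nv$ for all $n$.

For each $j$ there is $n$ such that $T^nv$ and $T^nw$ both lie in $A_j$. Thus $|s|\le1/j$ for all $j$, and $v=w$. Now (E3) gives $h(T)\le H(g,r)+H(q)$. $\square$

**Proposition 6.** *If $m\in\mathcal M_F$ is ergodic, then $P(m)\le0$. If equality holds, then $\nu\ll\mu$.*

*Proof.* By (E1), $\phi_L$ is ergodic for arbitrarily large $L$. For these $L$, combining (5), (6) and Lemma 5 gives
$$\boxed{\ \frac{L}{m(K)}\,P(m)+a\,\nu(Z)\le C+\log\big(1+e^a\mu(Z_L)\big).\ } \tag{7}$$
Taking $Z=\emptyset$ and letting $L\to\infty$ gives $P(m)\le0$.

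Suppose $P(m)=0$, and let $Z$ be compact with $\mu(Z)=0$. The sets $Z_L$ decrease as $L$ grows, and their intersection lies in $Z$. So $\mu(Z_L)\to0$. Letting $L\to\infty$ in (7) gives $a\,\nu(Z)\le C$ for every $a\ge0$, whence $\nu(Z)=0$. By inner regularity, $\nu\ll\mu$. $\square$

## 5. Uniqueness and existence

**Proposition 7.** *Every $m\in\mathcal M_F$ satisfies $P(m)\le0$. If $P(m)=0$, then $m_F$ is finite and $m=m_F/\|m_F\|$.*

*Proof.* By (E1) and the integrability of $F^-$, almost every ergodic component of $m$ lies in $\mathcal M_F$, and $P(m)$ is the average of $P$ over the components. Proposition 6 gives $P(m)\le0$, with equality only if equality holds for almost every component. So it remains to treat an ergodic $m$ with $P(m)=0$.

Let $G^\pm\subset Y$ be the set of $v$ such that
$$\frac1t\int_0^tf(\phi_{\pm s}v)\,ds\longrightarrow\int f\,dm\qquad\text{as }t\to\infty,\text{ for all }f\in C_c(Y).$$
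These are invariant Borel sets. They have full $m$-measure, by Birkhoff's theorem and the separability of $C_c(Y)$ in the uniform norm. The lift of each $f$ is uniformly continuous, so (G2) gives
$$p^{-1}G^\pm=\{v:v_\pm\in B^\pm\}$$
for some $\Gamma$-invariant Borel sets $B^\pm\subset\partial X$. Since $\nu(B^+)=1$, Proposition 6 gives $\mu(B^+)>0$.

Let $\lambda$ be the restriction of $m_F$ to $G^+$ or to $G^-$. It is invariant, so each time average of $f$ has $\lambda$-integral $\int f\,d\lambda$. For nonnegative $f\in C_c(Y)$, Fatou's lemma gives
$$\lambda(Y)\int f\,dm\le\int f\,d\lambda<\infty.$$
Hence $\lambda$ is finite. Dominated convergence then turns the first inequality into an equality. Thus
$$m_F|_{G^\pm}=c_\pm\,m\qquad\text{for some }0\le c_\pm<\infty.$$

In particular $m_F(G^+\setminus G^-)=c_+\,m(G^+\setminus G^-)=0$. By (1) and Fubini's theorem,
$$\int_{\partial X\setminus B^-}\mu(B^+\setminus\{\xi\})\,d\check\mu(\xi)=0.$$
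The integrand is everywhere positive by (3), so $\check\mu(\partial X\setminus B^-)=0$. Therefore $m_F$ is carried by $G^-$, and $m_F=c_-m$. Since $m_F\ne0$, the result follows. $\square$

**Proposition 8.** *If $m_F$ is finite and $F^-\in L^1(m_F)$, then $P(m_F/\|m_F\|)=0$.*

*Proof.* Take a compact set $K_0$ with $m_F(K_0)>0$. Let $m\in\mathcal M_F$ be the normalised restriction of $m_F$ to $\bigcup_{t\in\mathbb R}\phi_tK_0$. The construction of Section 4 applies to $m$, with $L=1$ and $K=\bigcup_{0\le t\le1}\phi_tK_0$.

By the definition of $m_F$, we have $\mathbb P\le C\,\widetilde m_F|_A$. On $A$, the Hopf coordinate $t$ is bounded, and so is the density in (1), by Lemma 1. Hence $\nu\le C\mu$. By (4) and Lemma 3,
$$\mathbb P(g_n=\gamma)\le\nu(\mathcal O(\gamma))\le Ce^{\Phi(\gamma)}.$$
Together with (5), this gives
$$H(g,\dots,g\circ T^{n-1})\ge H(g_n)\ge-\mathbb E\Phi(g_n)-C\ge-\frac n{m(K)}\int F\,dm-C'.$$
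By Lemma 4, $H(g)<\infty$. Divide by $n$ and use (E3) and (5) to obtain $P(m)\ge0$. Proposition 7 now shows that $P(m)=0$ and that $m=m_F/\|m_F\|$. $\square$

To finish the proof of (a) and (b), it remains to show that $\sup P(m)\ge\delta$.

## 6. The lower bound

We drop the normalisation and allow $\delta=+\infty$. Fix disjoint compact sets $U^\pm\subset\overline X\setminus\{o\}$ whose interiors meet $\Lambda$. Fix $R$ such that every geodesic from $U^-$ to $U^+$ meets $B(o,R)$. Put
$$\Gamma'=\{\gamma\in\Gamma:\ |\gamma|\ge4R+1,\ \ \gamma(\overline X\setminus U^-)\subset U^+\}.$$
The inclusion is equivalent to $\gamma^{-1}(\overline X\setminus U^+)\subset U^-$.

**Lemma 9.** *Along a sequence of integers $L\to\infty$, there are nonempty sets $S_L\subset\{\gamma\in\Gamma':L-1<|\gamma|\le L\}$ such that:*

1. *for distinct $\gamma,\gamma'\in S_L$, both $d(\gamma o,\gamma'o)$ and $d(\gamma^{-1}o,\gamma'^{-1}o)$ exceed $6R+1$;*
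2. *the sums $Q_L=\sum_{\gamma\in S_L}e^{\Phi(\gamma)}$ satisfy $\frac1L\log Q_L\to\delta$.*

*Proof.* For $E\subset\Gamma$, let $\delta(E)$ be the exponent obtained by summing only over $E$. The exponent of a finite union is the largest of the exponents of its members. By (2), $\delta(\alpha E\beta)=\delta(E)$ for $\alpha,\beta\in\Gamma$.

We claim that finitely many sets $\alpha^{-1}\Gamma'\beta^{-1}$ cover all but finitely many elements of $\Gamma$. If not, there are distinct $\gamma_n$ such that, for each pair $(\alpha,\beta)$, we have $\alpha\gamma_n\beta\notin\Gamma'$ for all large $n$. Pass to a subsequence with $\gamma_no\to\xi\in\Lambda$ and $\gamma_n^{-1}o\to\eta\in\Lambda$. By minimality, choose $\alpha,\beta$ with $\alpha\xi\in\operatorname{int}U^+$ and $\beta^{-1}\eta\in\operatorname{int}U^-$. Then
$$\alpha\gamma_n\beta\,o\to\alpha\xi,\qquad(\alpha\gamma_n\beta)^{-1}o\to\beta^{-1}\eta.$$
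By (G4), $\alpha\gamma_n\beta\in\Gamma'$ for large $n$, a contradiction. This proves the claim, and so $\delta(\Gamma')=\delta$.

Join two distinct elements of $\Gamma'$ by an edge if they violate condition 1. By (G4), this graph has bounded degree, so it has a proper colouring with finitely many colours. One colour class has exponent $\delta$. Intersect it with a sequence of annuli realising that exponent. $\square$

For $\omega\in(\Gamma')^{\mathbb Z}$, put $x_0=o$ and, for $n\ge1$,
$$x_n=\omega_0\cdots\omega_{n-1}o\in U^+,\qquad x_{-n}=\omega_{-1}^{-1}\cdots\omega_{-n}^{-1}o\in U^-.$$
Applying these inclusions to the shifts of $\omega$ shows that $[x_i,x_k]$ meets $B(x_j,R)$ whenever $i<j<k$. Hence
$$d(x_i,x_k)\ge d(x_i,x_j)+d(x_j,x_k)-2R. \tag{8}$$
It follows that $d(o,x_{\pm n})\ge n$. Since $[o,x_{\pm k}]$ meets $B(x_{\pm n},R)$ for $k>n$, (G3) shows that $x_{\pm n}$ converges to a point $\xi^\pm\in U^\pm\cap\partial X$.

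Let $u(\omega)$ be the unit vector on the line from $\xi^-$ to $\xi^+$ whose foot point is closest to $o$. That foot point lies in $B(o,R)$, and $u$ is a Borel map. Let $\sigma$ be the shift. The vector $\omega_0u(\sigma\omega)$ lies on the same oriented line, so we can define $\tau(\omega)$ by
$$\phi_{\tau(\omega)}u(\omega)=\omega_0\,u(\sigma\omega). \tag{9}$$
The foot points $y_0,y_1$ of $u(\omega)$ and $\omega_0u(\sigma\omega)$ are the projections of $x_0,x_1$ to this line, and $d(x_i,y_i)\le R$. Also
$$\tau(\omega)=\lim_{k\to\infty}\big(d(y_0,x_k)-d(y_1,x_k)\big).$$
Thus (8), (G1) and (2) give
$$1\le|\omega_0|-4R\le\tau(\omega)\le|\omega_0|,\qquad\Big|\int_0^{\tau(\omega)}F(\phi_tu(\omega))\,dt-\Phi(\omega_0)\Big|\le C. \tag{10}$$

This coding has the following property.

$(*)$ *If $u(\omega)=u(\omega')$ and $\omega_0,\omega_0'\in S_L$, then $\omega_0=\omega_0'$ and $u(\sigma\omega)=u(\sigma\omega')$.*

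Indeed, (10) gives $|\tau(\omega)-\tau(\omega')|\le4R+1$. So $d(\omega_0o,\omega_0'o)\le6R+1$, and $\omega_0=\omega_0'$ by Lemma 9. The shifted sequences then define the same oriented line. The same argument works backwards, using $\omega_{-1}^{-1}o$ in place of $\omega_0o$. Hence $u$ is injective on $S_L^{\mathbb Z}$.

*End of the proof of (a) and (b).* Give $S_L^{\mathbb Z}$ the Bernoulli measure with weights $e^{\Phi(\gamma)}/Q_L$, and form its suspension with roof $\tau$. The map
$$(\omega,t)\longmapsto\phi_tu(\omega),\qquad0\le t<\tau(\omega),$$
is injective and has bounded image. By (9) and the discreteness of $\Gamma$, its composition with $p$ is finite-to-one and intertwines the two flows.

The image $m_L$ of the normalised suspension measure is therefore invariant. It has compact support, so it lies in $\mathcal M_F$. By (E4) and (10),
$$P(m_L)=\frac{H(\omega_0)+\mathbb E\Phi(\omega_0)+O(1)}{\mathbb E\tau}=\frac{\log Q_L+O(1)}{L+O(1)}\longrightarrow\delta.$$
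Thus $\sup P(m)\ge\delta$. This proves (a) when $\delta=\infty$, and together with Proposition 7 it proves (a) when $\delta<\infty$.

In the latter case, normalise $\delta=0$. By (a), the equilibrium states are exactly the $m\in\mathcal M_F$ with $P(m)=0$. Lemma 2 and Propositions 7 and 8 now give (b). $\square$

## 7. Periodic orbits

*Proof of (c).* Choose $R_W$ so that every point of $W$ has a lift with foot point in $B(o,R_W)$. A periodic orbit of length $\ell$ meeting $W$ has such a lift $v$, with $\phi_\ell v=\gamma v$ for some $\gamma\in\Gamma$. The element $\gamma$ determines the orbit and $\ell$, through its oriented axis and its translation length. Also $\ell\le|\gamma|\le\ell+2R_W$. By (2),
$$\Pi_c(t)\le C\,N_{c+2R_W}(t+2R_W).$$
Both counting functions increase with $c$, so it suffices to prove $\liminf\frac1t\log\Pi_c(t)\ge\delta$ for one value of $c$.

Take a vector over $W$ with both endpoints in $\Lambda$. In Section 6, choose $U^\pm$ to be neighbourhoods of these endpoints, so small that every line from $U^-$ to $U^+$ projects to an orbit meeting $W$. Fix $\alpha\in\Gamma'$ and put $c=|\alpha|+4R$. Fix $L$ as in Lemma 9, let $t\ge L$, and put $n=\lfloor t/L\rfloor$. The constants below do not depend on $L$ or $t$.

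For $w=(w_0,\dots,w_{n-1})\in S_L^n$ and $j\ge0$, let $\omega$ be the periodic sequence whose repeating block, starting at index 0, is $w$ followed by $j$ copies of $\alpha$. By (9), $u(\omega)$ projects to a periodic orbit meeting $W$, of length $\ell_j=\sum_{0\le i<n+j}\tau(\sigma^i\omega)$. This length differs from $|w_0\cdots w_{n-1}\alpha^j|$ by at most $2R$. Together with (10), this gives
$$\ell_0\le t,\qquad\ell_{j+1}\le\ell_j+c,\qquad\ell_j\ge n(L-1-4R)+j.$$
Choose the largest $j$ with $\ell_j\le t$. Then $\ell_j\in(t-c,t]$ and $j\le L+(4R+1)n$. By (10), the integral of $F$ over this orbit is at least $\sum_i\Phi(w_i)-C(n+L)$.

By $(*)$, distinct words $w$ give distinct oriented lines, all meeting $B(o,R)$. At most $Ct$ such lines lie over any one periodic orbit of length $\ell\le t$. Indeed, if $v$ is a fixed lift of a point of that orbit, each of them is the line of some $\gamma v$ with $\gamma^{-1}o$ within $R$ of $v([0,\ell])$, and (G4) applies. Therefore
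$$\Pi_c(t)\ge\frac{Q_L^{\,n}\,e^{-C(n+L)}}{Ct},\qquad\text{so}\qquad\liminf_{t\to\infty}\frac1t\log\Pi_c(t)\ge\frac{\log Q_L-C}{L}.$$
Letting $L\to\infty$ completes the proof. $\square$
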